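\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\def\G{\Gamma}
\def\e{\varepsilon}
\def\lg{\langle}
\def\rg{\rangle}
\def\F{{\mathbb F}}
\def\mz{{\mathbb Z}}
\def\Aut{{\rm Aut}}
\def\Cay{{\rm Cay}}
\def\Core{{\rm Core}}
\def\Alt{{\rm Alt}}
\def\Sym{{\rm Sym}}
\def\PSL{{\rm PSL}}
\def\PGL{{\rm PGL}}
\def\AGL{{\rm AGL}}
\def\f{\noindent}
\def\demo{\noindent{\bf Proof}\hskip10pt}
\def\qed{\hfill$\Box$\vspace{3mm}}

\begin{document}

\title{Trivalent Cayley graphs and bi-Cayley graphs:\\ automorphisms and regular subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\G$ be a connected trivalent Cayley graph on a finite group $G$, and suppose that $\G$ is not arc-transitive. We determine $\Aut(\G)$ whenever $G$ does not involve the Frobenius group of order $21$: it is the product of $G$ and a binary cyclic code that is read off from the defining relations of $G$. For an arbitrary finite group $G$, we show that all automorphisms come from one feedback shift register of degree at most two, and we identify the simple groups responsible for the quadratic case. We then attach a polynomial over $\F_2$ to a trivalent vertex-transitive non-arc-transitive graph. If the vertex stabilizer is abelian, or the automorphism group has no composition factor $\PSL(2,7)$ or $\Alt(2^m)$, the divisors of this polynomial describe all vertex-transitive subgroups, and so decide whether the graph is a Cayley graph. We also give a structure theorem for trivalent bi-Cayley graphs over solvable groups.
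\end{abstract}

\section{Introduction}

This paper concerns two problems on trivalent graphs: to find the automorphism group of a Cayley graph, and to decide whether a vertex-transitive graph is a Cayley graph. Both have mostly been studied for one family of groups, or of orders, at a time. Here they are treated for finite groups in general.

Let $G$ be a finite group and let $S=S^{-1}\subseteq G\setminus\{1\}$. The {\em Cayley graph} $\Cay(G,S)$ has vertex set $G$, with $x$ adjacent to $sx$ for $s\in S$. The right multiplications $R(y)\colon x\mapsto xy$ form a regular group $R(G)$ of automorphisms. Following Xu~\cite{Xu}, the Cayley graph is {\em normal} if $R(G)$ is normal in the full automorphism group. A {\em bi-Cayley graph} over $G$ is a graph on which $G$ acts semiregularly with two vertex orbits.

The vertex stabilizer of a connected trivalent arc-transitive graph has order at most $48$ by Tutte's theorem~\cite{Tutte}, and Li and Lu~\cite{LL} reduced the non-normal Cayley graphs of this kind to covers of finitely many graphs. Without arc-transitivity the stabilizer can be arbitrarily large. Results in this case concern particular classes of groups; see \cite{Godsil} for certain $2$-groups and \cite{CXZ,FLWX} for simple groups. For dihedral groups, Zhang and Zhou~\cite{ZZ} proved that the cross ladder graphs are the only non-normal examples. Our first theorem shows that, unless one particular group of order $21$ is involved in $G$, all automorphisms arise from the following construction.

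Let $S=\{a,b_0,b_1\}$ generate $G$, where $a$ is an involution. Let $K$ be the normal closure of $b_0b_1^{-1}$ in $G$, and put $L=K\lg b_0\rg$. Then $G/K$ is dihedral. (Throughout, a {\em dihedral} group is any group generated by two elements of order at most $2$.) Give the step from $x$ to $sx$ the label $s$. A walk then spells a word $(s_1,\ldots,s_k)$, whose {\em value} is $s_k\cdots s_1$. Let $\e\colon G\to\F_2$ be constant on each coset $Lx$. To {\em switch} a walk by $\e$ is to interchange $b_0$ and $b_1$ in its word at every step that leaves a vertex $x$ with $\e(x)=1$. Put
\[C_a=\{\e\mid \hbox{switching any closed walk by $\e$ gives a word of value }1\}.\]
It is enough to test the relators in a presentation of $G$ on $S$, starting from one vertex in each coset of $K$. The set $C_a$ is a binary cyclic code of length $|G:L|$, and each $\e\in C_a$ defines an automorphism $\alpha=\alpha_\e$ of $\Cay(G,S)$ by
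\begin{equation}\label{switch}
1^\alpha=1,\qquad (ax)^\alpha=ax^\alpha,\qquad (b_ix)^\alpha=b_{i+\e(x)}x^\alpha
\end{equation}
(see Lemma~\ref{code}). Write $F_{21}$ for the nonabelian group of order $21$. A group {\em involves} the quotients of its subgroups.

\begin{theorem}\label{main-code}
Let $\G=\Cay(G,S)$ be a connected trivalent non-arc-transitive Cayley graph, and let $A=\Aut(\G)$. If $G$ does not involve $F_{21}$, then there is an involution $a\in S$ such that
\[A=R(G)A_1,\qquad A_1=\{\alpha_\e\mid\e\in C_a\}\cong C_a .\]
Furthermore, $R(K)\unlhd A$, and $\G$ is normal if and only if every $\e\in C_a$ is constant.
\end{theorem}

The hypothesis holds for every nilpotent group, every generalized dihedral group, and every group whose order is not divisible by $21$. It cannot be omitted: the truncated Heawood graph is a Cayley graph on $\AGL(1,7)$ with automorphism group $\PGL(2,7)$, and its vertex stabilizer is nonabelian. Other examples with nonabelian stabilizer are the Cayley graphs on $\Alt(2^m-1)$ of Chen, Xia and Zhou~\cite{CXZ}. Our second theorem applies to all finite groups, and shows that the simple groups in these examples are the only source of further automorphisms.

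A {\em law of span $e\geq1$} is a polynomial function
\[f(\xi_0,\ldots,\xi_e)=\xi_0+F(\xi_1,\ldots,\xi_{e-1})+\xi_e\]
over $\F_2$ with $F(0)=0$; the law of span $0$ is $\xi_0$. Thus $f=0$ is the recurrence of a nonsingular feedback shift register. A law acts on two-way infinite sequences by $(\xi_i)\mapsto(f(\xi_i,\ldots,\xi_{i+e}))$. Composing these maps gives the product $\circ$ of laws, which is the cascade product of Green and Dimond~\cite{GD}. Write $[\xi_1\ldots\xi_k]$ for the vertex $b_{\xi_k}a\cdots b_{\xi_1}a$. Every vertex is of the form $[\xi_1\ldots\xi_k]$ or $a[\xi_1\ldots\xi_k]$.

\begin{theorem}\label{main-general}
Let $\G=\Cay(G,S)$ be a connected trivalent non-arc-transitive Cayley graph on any finite group. Suppose that $A=\Aut(\G)\neq R(G)$, and write $S=\{a,b_0,b_1\}$, where $A_1$ fixes $a$. Then $|A_1|=2^s$, and there is a law $f$ of span $s$ and degree at most $2$ such that $A_1$ consists of the maps
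\[[\xi_1\ldots\xi_k]\mapsto[\eta_1\ldots\eta_k],\qquad a[\xi_1\ldots\xi_k]\mapsto a[\eta_1\ldots\eta_k],\]
one for each $(\eta_{1-s},\ldots,\eta_0)\in\F_2^s$. Here $\xi_i=0$ for $i\leq0$, and $f(\eta_{i-s},\ldots,\eta_i)=f(\xi_{i-s},\ldots,\xi_i)$ for $i\geq1$. Moreover, one of the following occurs.
\begin{enumerate}
\item[$(1)$] $f$ is linear, and the conclusions of Theorem~\ref{main-code} hold.
\item[$(2)$] $A_1$ is nonabelian, and there are subgroups $R(G)\leq B<Y\leq A$ with a corresponding factorization $f=f_1\circ q\circ f_2$, where $f_1$ and $f_2$ are linear. The actions of $A$ on the cosets of $Y$, and of $B$ on the cosets of $R(G)$, are affine over $\F_2$ with dihedral point stabilizers. The action of $Y$ on the cosets of $B$ is primitive with socle $T^r$, and some quotient of $G$ has a normal subgroup $T_0^r$, where $r\geq1$ and either
\begin{enumerate}
\item[{\rm (i)}] $T=\Alt(2^m)$ and $T_0=\Alt(2^m-1)$ with $m\geq3$; or
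\item[{\rm (ii)}] $T=\PSL(2,7)$, $T_0=F_{21}$, $B=R(G)$, $G$ involves $\AGL(1,7)$, and
\[q=\xi_0+\xi_{3r}+\xi_r\xi_{2r}+\xi_{jr}\quad\hbox{with } j=1\hbox{ or }2.\]
\end{enumerate}
\end{enumerate}
\end{theorem}

In particular, if $G$ is solvable then only (1) and (2)(ii) are possible, and $F_{21}$ may be replaced by $\AGL(1,7)$ in Theorem~\ref{main-code}.

We turn to the second problem. Trivalent vertex-transitive non-Cayley graphs have been listed up to order $1280$ in \cite{PSV}. They have been classified for several types of order (see, for example, \cite{ZF}) and among bi-Cayley graphs over dihedral groups~\cite{ZZ}. In valency four, Jajcay, Poto\v cnik and Wilson~\cite{JPW}, with a simplification in \cite{BGS}, showed that the degrees of the divisors of $z^n+1$ over $\F_2$ decide which Praeger--Xu graphs are Cayley graphs. We show that a criterion of this kind is not tied to that family.

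Let $\G$ be a connected trivalent vertex-transitive non-arc-transitive graph, let $A=\Aut(\G)$, and suppose that $|A_v|=2^s>1$. Then $A_v$ fixes exactly one neighbor $v'$ of $v$. Take $g\in A$ sending $v$ to a neighbor of $v'$ other than $v$, and let $M$ be the subgroup generated by all vertex stabilizers. Among the normal subgroups $P\leq M$ of $A$ for which $M/P$ is abelian and has a complement in $A/P$, there is a smallest one, and for this subgroup $M/P$ is a vector space over $\F_2$ (Lemma~\ref{poly}). Let $\Delta(z)$ be the characteristic polynomial of $g$ on this space. It depends only on $\G$. A polynomial $\varphi$ is {\em self-reciprocal} if $\varphi(z)=z^{\deg\varphi}\varphi(z^{-1})$.

\begin{theorem}\label{main-cayley}
With this notation, suppose that $A_v$ is abelian, or that $A$ has no composition factor $\PSL(2,7)$ or $\Alt(2^m)$ with $m\geq3$. For $0\leq e\leq s$, the group $A$ has a vertex-transitive subgroup of index $2^e$ if and only if $\Delta$ has a self-reciprocal divisor of degree $e$. In particular, $\G$ is a Cayley graph if and only if $\Delta$ has a self-reciprocal divisor of degree $s$.
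\end{theorem}

The proof describes all the vertex-transitive subgroups, and hence all representations of $\G$ as a Cayley graph. The condition on $\Delta$ is sufficient without any hypothesis on $A$. The truncated Heawood graph shows that some hypothesis is needed for necessity.

The hardest case of the classification in \cite{ZZ} is that of a bi-Cayley graph whose two orbits are not blocks of imprimitivity. Our last theorem accounts for this case by the same polynomial.

\begin{theorem}\label{main-bi}
With the notation preceding Theorem~\ref{main-cayley}, suppose that $\G$ is a bi-Cayley graph over a solvable group $G\leq A$ not involving $F_{21}$. Then the following hold.
\begin{enumerate}
\item[$(1)$] $A$ is solvable, $A_v$ is elementary abelian, and $G$ contains the derived subgroup $M'$. Hence $G/\Core_A(G)$ is an extension of an elementary abelian $2$-group by a cyclic or dihedral group.
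\item[$(2)$] If the two orbits of $G$ are not blocks of $A$, then $\Delta$ has a self-reciprocal divisor of degree $s+1$.
\end{enumerate}
Conversely, whenever $\Delta$ has a self-reciprocal divisor of degree $s+1$, the graph is a bi-Cayley graph over some group whose orbits are not blocks of $A$.
\end{theorem}

The proofs rest on the theory of vertex stabilizers due to Djokovi\'c~\cite{Dj}, Glauberman~\cite{Gl}, and Maru\v si\v c and Nedela~\cite{MN}. To this we add an identification of the cosets of a vertex-transitive subgroup with the states of a shift register, under which chains of subgroups become products of laws. Studying a Cayley graph through the action on the cosets of $R(G)$ is an established method; see \cite{LL}. A related structure theorem, for tetravalent edge-transitive Cayley graphs of odd order, was obtained by Li, Lu and Zhang~\cite{LLZ}. The classification of finite simple groups is used only through Proposition~\ref{primitive}.

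\section{Preliminaries}

All groups and graphs are finite, and graphs are simple. Groups act on the right. We write $[X:B]$ for the set of right cosets of $B$ in $X$, and $X^\Omega$ for the group induced by $X$ on a set $\Omega$. For other terminology on permutation groups see \cite{DM}.

\subsection{The associated digraph}

\f{\bf Assumption I.} $\G$ is a connected trivalent graph, and $X\leq\Aut(\G)$ is vertex-transitive but not arc-transitive, with $X_v\neq1$. The normal subgroup generated by the vertex stabilizers of $X$ is denoted by $M=M(X)$.\medskip

By connectedness, $X_v$ induces a group of order $2$ on the neighbors of $v$, so it fixes a unique neighbor $v'$. Then $X_v=X_{v'}$ and $v''=v$. Define a digraph on $V(\G)$ by
\[u\to w\quad\Longleftrightarrow\quad w\hbox{ is adjacent to }u'\hbox{ and }w\neq u.\]
It is $X$-invariant, it has in-valency and out-valency $2$, and $u\to w$ if and only if $w'\to u'$. A {\em $k$-walk} is a directed walk $u_0\to\cdots\to u_k$; repeated vertices are allowed.

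\begin{lem}\label{walks}
\begin{enumerate}
\item[$(1)$] For any vertices $u$ and $v$, at least one of $u,u'$ is reachable from $v$.
\item[$(2)$] If $B\leq X$ is vertex-transitive, then $|B_v|=2^t$ for some $t\geq0$, and $B$ is regular on the $t$-walks.
\end{enumerate}
\end{lem}

\demo (1) In-valency equals out-valency, so the set $U$ of vertices reachable from $v$ is also closed under taking in-neighbors. Let $u\in U$. The neighbors of $u'$ in $\G$ lie in $U$. A neighbor $w\neq u'$ of $u$ satisfies $w'\to u$, so $w'\in U$. Thus $U\cup U'$ is closed under adjacency in $\G$.

(2) Let $t$ be largest such that $B$ is transitive on the $t$-walks. The stabilizer of any $t$-walk fixes both of its forward extensions. By iteration it fixes every vertex reachable from the end of the walk, and so it is trivial by (1). There are $2^t|V(\G)|$ $t$-walks, whence $|B_v|=2^t$.\qed

\subsection{Vertex stabilizers}

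Write $|X_v|=2^s$. Choose $g\in X$ with $v\to v^g$, and put $v_i=v^{g^i}$ for $i\in\mz$. For $k\leq s$ the stabilizer of a $k$-walk has order $2^{s-k}$. Let $\tau_i$ be the unique involution of $X$ fixing $v_i,\ldots,v_{i+s-1}$. It moves both $v_{i-1}$ and $v_{i+s}$, and $\tau_i^g=\tau_{i+1}$. Put $W[i,j]=\lg\tau_i,\ldots,\tau_j\rg$.

Let $0\leq j-i<s$. Then $W[i,j]$ fixes $v_j,\ldots,v_{i+s-1}$, and $\tau_j\notin W[i,j-1]$. By induction, $W[i,j]$ is the full stabilizer of this walk and has order $2^{j-i+1}$. Each of its elements has a unique {\em normal form} $\tau_i^{y_i}\cdots\tau_j^{y_j}$ with exponents in $\F_2$. In particular $W[1,s]=X_{v_s}$.

\begin{lem}\label{top}
We have $M=\lg\tau_i\mid i\in\mz\rg$. There is an involution $\rho\in X$ such that $\tau_0^\rho=\tau_1$, $g^\rho\in g^{-1}M$ and $X=M\lg g,\rho\rg$. In particular, $X/M$ is dihedral.
\end{lem}

\demo The group $M_0=\lg\tau_i\mid i\in\mz\rg$ contains $X_v$ and is normalized by $g$. The orbit of $v$ under $M_0\lg g\rg$ contains both out-neighbors of $v$, and hence contains every vertex $u$ reachable from $v$. So $M_0$ contains $X_u=X_{u'}$ for each such $u$, and $M_0=M$ by Lemma~\ref{walks}.

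Let $\rho$ send the $s$-walk $(v_0,\ldots,v_s)$ to $(v_s',\ldots,v_0')$. Then $\rho^2$ fixes an $s$-walk, so $\rho^2=1$. The involution $\tau_0^\rho$ fixes $v_1,\ldots,v_s$, so it is $\tau_1$. Both $g^\rho$ and $g^{-1}$ send $v_s'$ to $v_{s-1}'$, so they agree modulo $M$. Finally, $M\lg g,\rho\rg$ contains $X_v$, and it is vertex-transitive by Lemma~\ref{walks}(1).\qed

The next result is due to Djokovi\'c~\cite{Dj}. It is stated in this form in \cite[Section~2]{BSS}.

\begin{prop}\label{class2}
Under Assumption~I, $X_v$ has nilpotency class at most $2$ and exponent at most $4$.
\end{prop}

The following facts belong to the same theory (see \cite{Dj,Gl,MN}), and the argument for (1) goes back to Tutte. We include the short proofs.

\begin{lem}\label{nonabelian}
Suppose that $X_v$ is nonabelian, and let $d$ be the least positive integer with $[\tau_0,\tau_d]\neq1$, so that $d<s$. Then:
\begin{enumerate}
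\item[$(1)$] $3d\geq2s$, and if equality holds then $[\tau_0,\tau_d]=\tau_{d/2}$;
\item[$(2)$] the center of $W[1,s]$ is $W[s-d+1,d]$, and it contains the derived subgroup;
\item[$(3)$] $X$ is not solvable.
\end{enumerate}
\end{lem}

\demo Both $W[1,d]$ and $W[0,d-1]$ have index $2$ in $W[0,d]$. So $c=[\tau_0,\tau_d]$ lies in $W[1,d-1]$. Let $\tau_u$ and $\tau_w$ be the first and last letters in its normal form.

(1) Suppose that $k=u+d<s$. Then $\tau_d$ is central in $W[1,k]$, which is normal in $W[0,k]$. Hence $c=\tau_d^{\tau_0}\tau_d$ is central in $W[1,k]$. But $\tau_k$ commutes with every letter of $c$ except $\tau_u$, a contradiction. Thus $u\geq s-d$. The same argument with the order of the indices reversed gives $d-w\geq s-d$. So $s-d\leq u\leq w\leq2d-s$, and (1) follows.

(2) The generators of $W[s-d+1,d]$ are central. Suppose that the last letter of $h\in W[1,s]$ is $\tau_k$ with $k>d$. As $s<2d$, the element $\tau_{k-d}$ commutes with every letter of $h$ except the last, so $h$ is not central. The first letter is handled in the same way. Now apply Proposition~\ref{class2}.

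(3) The subgroup $W[1,d-1]$ is central in $W[0,d]$. Modulo this subgroup, the conjugates $c^{g^{-u}}$ and $c^{g^{d-w}}$ equal $\tau_0$ and $\tau_d$, so their commutator is $c$. Therefore $c$ lies in every term of the derived series of $X$.\qed

\subsection{Primitive groups of $2$-power degree}

By the O'Nan--Scott theorem~\cite{DM}, a primitive group of prime power degree is affine, almost simple, or of product type. Guralnick's list of the subgroups of prime power index in simple groups~\cite{Gu} then gives the following.

\begin{prop}\label{primitive}
Let $Q$ be a primitive group on a set $\Omega$ of size $2^e>1$, and suppose that $Q$ is not affine. Then $\Omega=\Lambda^r$, where $|\Lambda|=2^m$ with $m\geq3$, and $Q$ has a unique minimal normal subgroup $T^r$, acting coordinatewise. Either $T=\Alt(\Lambda)$, or $T=\PSL(2,p)$ acts on the projective line, with $p=2^m-1$ prime. In the latter case $Q\leq\PGL(2,p)\wr\Sym(r)$.
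\end{prop}

\section{Subgroups and shift registers}

In this section we keep Assumption~I and describe the action of $X$ on the cosets of a vertex-transitive subgroup. One kind of subgroup with two orbits can be treated at the same time, and it will be needed in Section~\ref{sec-bi}.

\subsection{The law of a subgroup}

A vertex-transitive subgroup $B\leq X$ with $|B_v|=2^t$ is said to have {\em depth} $t$. A semiregular subgroup $B$ with two vertex orbits has {\em depth} $-1$ if every vertex has an out-neighbor in each orbit. By counting arcs, every vertex then also has an in-neighbor in each orbit.

Let $B$ have depth $t\geq-1$. We may choose $g$ in $B$, and we always do so. The group $B$ has exactly two orbits on the $(t+1)$-walks. Give {\em $B$-color} $0$ to the orbit of $(v_0,\ldots,v_{t+1})$, and $B$-color $1$ to the other. If a walk has at least $t$ arcs, its two forward extensions end in $(t+1)$-walks of different colors. The same holds for backward extensions.

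For $k\geq1$, the {\em $B$-word} of a $(t+k)$-walk is the sequence of the colors of its $k$ consecutive $(t+1)$-subwalks. By induction on $k$, every element of $\F_2^k$ occurs as a $B$-word, and two such walks are in the same $B$-orbit if and only if their $B$-words agree.

Let $B\leq Y\leq X$, where $Y$ is vertex-transitive and $|Y:B|=2^e$. Then $Y$ has depth $t+e$. The $Y$-color of a $(t+e+1)$-walk is a function of its $B$-word $(\xi_0,\ldots,\xi_e)$. Denote this function by $f_{Y,B}$. It vanishes at $0$, and its value changes when just one of $\xi_0,\xi_e$ is changed. So $f_{Y,B}$ is a law of span $e$. The definition gives
\begin{equation}\label{chain}
f_{X,B}=f_{X,Y}\circ f_{Y,B}.
\end{equation}
In particular, $f_{X,B}$ is linear if both factors are linear.\medskip

\f{\bf Assumption II.} $B<X$ has depth $t$, $g\in B$, $e=s-t$, $f=f_{X,B}$, $\Omega=[X:B]$, and $\omega_0\in\Omega$ is the coset $B$.\medskip

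For $i\in\mz$, let $\sigma_i(Bx)$ be the $B$-color of $(v_i,\ldots,v_{i+t+1})^{x^{-1}}$. This defines a function $\sigma_i\colon\Omega\to\F_2$ with $\sigma_i(\omega_0)=0$.

\begin{lem}\label{states}
\begin{enumerate}
\item[$(1)$] Any $e$ consecutive functions $\sigma_i$ give a bijection $\Omega\to\F_2^e$. The map $\omega\mapsto(\sigma_i(\omega))_{i\in\mz}$ identifies $\Omega$ with the set of solutions of the recurrence $f(\xi_i,\ldots,\xi_{i+e})=0$.
\item[$(2)$] $\sigma_i(\omega^g)=\sigma_{i-1}(\omega)$. The involution $\tau_i$ preserves $\sigma_i,\ldots,\sigma_{i+e-2}$ and adds $1$ to $\sigma_{i+e-1}$.
\item[$(3)$] Each $W[i+1,i+e]$ is transitive on $\Omega$. If $t\geq0$, it acts faithfully and regularly.
\end{enumerate}
\end{lem}

\demo The $B$-word of $(v_i,\ldots,v_{i+s})^{x^{-1}}$ is $(\sigma_i,\ldots,\sigma_{i+e-1})(Bx)$. Since $X$ is regular on the $s$-walks, the cosets $Bx$ correspond bijectively to the $B$-orbits on them. Every image of $(v_i,\ldots,v_{i+s+1})$ under $X$ has $X$-color $0$, so the recurrence holds. It has exactly $2^e$ solutions, and (1) follows.

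Part (2) holds because $g$ shifts the $v_i$, while $\tau_i$ fixes $v_i,\ldots,v_{i+s-1}$ and moves $v_{i+s}$. By applying or omitting $\tau_{i+1},\ldots,\tau_{i+e}$ in turn, we can therefore prescribe $\sigma_{i+e},\ldots,\sigma_{i+2e-1}$. This proves transitivity. If $t\geq0$, then $e\leq s$ and $|W[i+1,i+e]|=2^e$.\qed

\subsection{Linear and quadratic laws}

\begin{lem}\label{tworegular}
Two regular elementary abelian $2$-groups on the same set are equal if they have a common subgroup of index $2$.
\end{lem}

\demo Let $E_1,E_2$ be the groups and $E_0$ the common subgroup. Take $h_1\in E_1\setminus E_0$ and a point $\omega$, and choose $h_2\in E_2$ with $\omega^{h_2}=\omega^{h_1}$. Both involutions interchange $\omega$ and $\omega^{h_1}$, which represent the two orbits of $E_0$. Both centralize $E_0$. Hence $h_1=h_2$.\qed

\begin{lem}\label{linear}
The law $f$ is linear if and only if $M^\Omega$ is abelian. If $t\geq0$, this holds if and only if $W[1,e]$ is abelian.

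When $f$ is linear, $B\cap M\unlhd X$, $X=BM$ and $M/(B\cap M)\cong\mz_2^e$. In this case $X^\Omega=M^\Omega\rtimes B^\Omega$, and $B^\Omega$ is dihedral.
\end{lem}

\demo If $f$ is linear, Lemma~\ref{states} makes $\Omega$ a vector space. On it $\tau_i$ is the translation by the solution with $(\xi_i,\ldots,\xi_{i+e-1})=(0,\ldots,0,1)$. So $M^\Omega$ is abelian.

Conversely, let $M^\Omega$ be abelian. It is then regular and elementary abelian, and this makes $\Omega$ a vector space with origin $\omega_0$. For each $i$, the involutions $\tau_{i-e+1},\ldots,\tau_i$ generate $M^\Omega$, and each of them adds a constant to $\sigma_i$. Hence every $\sigma_i$ is linear. The zero set of $f$ is therefore a hyperplane, and $f$ is linear.

Let $t\geq0$. If $M^\Omega$ is abelian, so is the faithful subgroup $W[1,e]$. If $W[1,e]$ is abelian, Lemma~\ref{tworegular} shows that all the $W[i+1,i+e]$ induce the same group, which must be $M^\Omega$. The last assertions follow from the regularity of $M^\Omega$ and Lemma~\ref{top}.\qed

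\begin{lem}\label{quadratic}
If $t=0$, then $f$ has degree at most $2$.
\end{lem}

\demo Here $e=s$. By Lemma~\ref{linear} we may assume that $X_v$ is nonabelian. Let $d$ be as in Lemma~\ref{nonabelian}, and put $H_j=W[j+1,j+s]$. Call the first $s-d$ indices of $H_j$ {\em low}, and the next $2d-s$ indices {\em central}. If two of the generators of $H_j$ do not commute, the smaller index is low, and the normal form of their commutator has only central indices.

For $\omega\in\Omega$, write $\omega=\omega_0^{h_j}$ with $h_j\in H_j$. Let $y_{j,n}$ be the exponent of $\tau_n$ in $h_j$, and put $y_{j,j+s+1}=0$. Set $\delta_{j+1}=y_{j,j+1}$. Each of $\delta_{j+1}$ and $\sigma_{j+s}$ vanishes exactly on the orbit of $\omega_0$ under $W[j+2,j+s]$. So $\delta_{j+1}=\sigma_{j+s}(\omega)$.

Let $c_j\in H_{j+1}$ satisfy $\omega_0^{c_j}=\omega_0^{\tau_{j+1}}$, and let $c_{j,n}$ be its exponents. They do not depend on $\omega$. We have
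\[h_{j+1}=c_j^{\delta_{j+1}}\,\tau_{j+2}^{y_{j,j+2}}\cdots\tau_{j+s}^{y_{j,j+s}}.\]
Collecting this product in the class $2$ group $H_{j+1}$ gives
\begin{equation}\label{collect}
y_{j+1,n}=y_{j,n}+\delta_{j+1}(c_{j,n}+\lambda_{j,n})\qquad(j+2\leq n\leq j+s+1).
\end{equation}
Here $\lambda_{j,n}=0$ unless $n$ is central for $H_{j+1}$. In that case $\lambda_{j,n}$ is a fixed linear form in those $y_{j,k}$ with $k$ low for $H_{j+1}$.

An index $k$ that is low for $H_{j+1}$ remains low for $H_{j+2},\ldots,H_{k-1}$. For such $k$, repeated use of (\ref{collect}) expresses $y_{j,k}$ as a linear form in $\delta_{j+1},\ldots,\delta_k$. So $\lambda_{j,n}$ is a linear form in $\delta_{j+1},\ldots,\delta_{n-1}$.

Now fix $n$ and sum (\ref{collect}) over $n-s-1\leq j\leq n-2$. This expresses $\delta_n=y_{n-1,n}$ as a polynomial of degree at most $2$ in $\delta_{n-s},\ldots,\delta_{n-1}$. These $s$ functions take all values in $\F_2^s$, so this relation is the recurrence $f=0$.\qed

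\subsection{Maximal subgroups}

\begin{lem}\label{notaffine}
Suppose that $B$ is maximal in $X$ and $X^\Omega$ is affine. If $t\geq0$, or if $X_v$ is abelian, then $f$ is linear.
\end{lem}

\demo Let $V\cong\F_2^e$ be the regular normal subgroup of $X^\Omega$, regarded as an irreducible $X$-module. Suppose that $f$ is not linear. Then $M^\Omega$ is nonabelian, so it does not centralize $V$. Hence $C_V(M)=0$.

Put $V_0=V$ and $V_k=C_V(W[1,k])$. If $V_k=V_{k+1}$, then $V_k\subseteq C_V(W[2,k+1])=V_k^g$. In this case $V_k$ is $g$-invariant and centralized by $\tau_1$, so $V_k\subseteq C_V(M)=0$. On the other hand, $V_s\neq0$ because $W[1,s]$ is a $2$-group. Thus
\[V_0>V_1>\cdots>V_s>0,\]
and $e\geq s+1$. This is a contradiction if $t\geq0$.

So $t=-1$, $e=s+1$ and $X_v$ is abelian. Every step in the displayed chain has codimension $1$. Hence $\dim V_s=1$ and $\dim[V,\tau_i]=1$ for all $i$. The same argument for the dual module gives $\dim[V,W[1,s]]=s$. For $1\leq i\leq s$, the abelian group $W[1,s]$ leaves the line $[V,\tau_i]$ invariant, and so centralizes it. Thus $[V,W[1,s]]\subseteq V_s$, forcing $s=1$ and $e=2$. But every law of span $2$ is linear.\qed

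\begin{lem}\label{maximal}
Suppose that $t\geq0$, that $B$ is maximal in $X$, and that $f$ is not linear. Then $X^\Omega$ has a socle $T^r\leq M^\Omega$ as in Proposition~\ref{primitive}, and $T$ is $\Alt(2^m)$ or $\PSL(2,7)$. In the latter case $t=0$, $B$ involves $\AGL(1,7)$, and
\[f=\xi_0+\xi_{3r}+\xi_r\xi_{2r}+\xi_{jr}\quad\hbox{with } j=1\hbox{ or }2.\]
\end{lem}

\demo Proposition~\ref{primitive} applies by Lemma~\ref{notaffine}, and the nontrivial normal subgroup $M^\Omega$ contains $T^r$. Assume that $T=\PSL(2,p)$, where $p=2^m-1$ and $e=mr$.

Consider an elementary abelian $2$-subgroup $E$ of $\PGL(2,p)\wr\Sym(r)$, and an orbit $O$ of $E$ on the coordinates, of size $2^j$. The stabilizer in $E$ of one coordinate in $O$ has index $2^j$. As $E$ is abelian, the action of this stabilizer on $\Lambda^O$ is determined by its action on that coordinate. The Sylow $2$-subgroups of $\PGL(2,p)$ are dihedral, so $E$ induces on $\Lambda^O$ a group of rank at most $j+2\leq2|O|$. Thus $E$ has rank at most $2r$, and equality is possible only if $E\leq\PGL(2,p)^r$.

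By Lemma~\ref{linear}, $W[1,e]$ is nonabelian. So $d<e$, and $W[1,d]\cong\mz_2^d$ is faithful on $\Omega$. Lemma~\ref{nonabelian} gives
\[6r\geq3d\geq2s\geq2e=2mr\geq6r.\]
Hence $p=7$, $d=2r$, $s=e=3r$ and $t=0$. Moreover $M^\Omega\leq\PGL(2,7)^r$, and $[\tau_i,\tau_{i+2r}]=\tau_{i+r}$ for all $i$. So $M$ is perfect, and $M^\Omega=T^r$.

Now $W[1,3r]$ induces a Sylow $2$-subgroup of $T^r$, which is a direct product of $r$ dihedral groups of order $8$. The centralizer of $\tau_r$ in this subgroup has index $2$, so exactly one component of $\tau_r$ is noncentral. Therefore $\tau_{2r}=[\tau_r,\tau_{3r}]$ acts on a single coordinate, and by conjugacy so does every $\tau_i$. Since the $\tau_i$ generate $T^r$, the element $g$ permutes the coordinates cyclically. Number them by $\mz_r$ so that $\tau_i$ acts on coordinate $i$.

As $W[1-3r,0]$ is regular, its three generators belonging to any one coordinate generate a regular group on that coordinate. The function $\sigma_0$ is invariant under $W[2-3r,0]$, so it depends only on coordinate $1$. The same is then true of $\sigma_r$, $\sigma_{2r}$ and $\sigma_{3r}$. The triple $(\sigma_0,\sigma_r,\sigma_{2r})$ takes eight values, so it determines this coordinate, and hence $\sigma_{3r}$. Since $f$ is not linear, it follows that
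\[f=\xi_0+\xi_{3r}+\xi_r\xi_{2r}+\lambda\xi_r+\mu\xi_{2r}\qquad(\lambda,\mu\in\F_2).\]
On coordinate $1$, the element $g^{-r}$ induces the permutation
\[(x,y,z)\mapsto(y,\ z,\ x+yz+\lambda y+\mu z).\]
Its cycle lengths are $1,3,4$ if $\lambda=\mu=0$; they are $1,2,5$ if $\lambda=\mu=1$; and they are $1,1,6$ otherwise. As $\PGL(2,7)$ has no element of order $12$ or $10$, we have $\lambda\neq\mu$. Finally, $B^\Omega$ contains $F_{21}^r$ and the image of $g^r$. Together these induce $\AGL(1,7)$ on coordinate $1$.\qed

\section{Trivalent Cayley graphs}

This section contains the proofs of Theorems~\ref{main-code} and \ref{main-general}. We begin with the properties of $C_a$ stated in the introduction.

\begin{lem}\label{code}
The set $C_a$ is a binary cyclic code of length $|G:L|$, and $\e\mapsto\alpha_\e$ is an injective homomorphism from $C_a$ to $\Aut(\Cay(G,S))$. Each $\alpha_\e$ fixes every coset of $K$ setwise.
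\end{lem}

\demo Let $\e$ be constant on the cosets $Lx$. Then $\e(b_ix)=\e(x)$, and interchanging $b_0$ and $b_1$ commutes with inversion. So switching is compatible with reversing a walk. If $\e\in C_a$, we may therefore define $x^\alpha$ as the value of the switched word of any walk from $1$ to $x$. This is the unique map satisfying (\ref{switch}). Conversely, if a map satisfying (\ref{switch}) exists, then $\e\in C_a$.

Since $Kb_0=Kb_1$, we have $x^{\alpha_\e}\in Kx$. It follows that, for $\e,\delta\in C_a$, the map $\alpha_\e\alpha_\delta$ satisfies (\ref{switch}) for $\e+\delta$. Thus $C_a$ is a subspace and $\alpha_\e^2=1$. In particular $\alpha_\e$ is a bijection, so it is an automorphism, and it determines $\e$. Right multiplications preserve labels and closed walks, so they preserve $C_a$. As $G/K$ is dihedral, right multiplication by $b_0a$ permutes the cosets $Lx$ in a single cycle.\qed

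\begin{lem}\label{abelian}
Let $\G=\Cay(G,S)$ be connected, trivalent and non-arc-transitive, and let $A=\Aut(\G)$. If $A_1$ is abelian, then the conclusions of Theorem~\ref{main-code} hold.
\end{lem}

\demo If $A_1=1$, take any involution $a\in S$; then $C_a=0$ by Lemma~\ref{code}. Otherwise apply Assumption~I with $X=A$, and put $a=1'$. Then $x'=ax$ for all $x\in G$, and $a$ is an involution.

By Lemma~\ref{linear}, $N=R(G)\cap M$ is normal in $A$. Choose $h\in A_1$ with $b_0^h=b_1$. Then $R(b_0)hR(b_1)^{-1}$ fixes $1$, so $R(b_0b_1^{-1})\in M$. Hence $R(K)\leq N$.

Let $\alpha\in A_1$. It preserves the edges $\{x,ax\}$, so it satisfies (\ref{switch}) for some function $\e\colon G\to\F_2$. Reading the edge $\{x,b_0x\}$ in both directions gives $\e(b_0x)=\e(x)$. For $k\in K$ we have $\alpha^{-1}R(k)\alpha=R(k_1)$ for some $k_1\in G$. Thus $(xk)^\alpha=x^\alpha k_1$ for all $x$, and so $\e(xk)=\e(x)$. Therefore $\e$ is constant on each $Lx$. It follows that $\e\in C_a$ and $\alpha=\alpha_\e$.

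Now $A$ permutes the cosets of $K$, and $A_1$ fixes each of them. So $M$ fixes each of them, and $N=R(K)$. Finally, $\G$ is normal if and only if every $\alpha_\e$ is an automorphism of the group $G$. By (\ref{switch}), this happens exactly when every $\e\in C_a$ is constant.\qed

\f{\bf Proof of Theorem~\ref{main-general}}\ Take $X=A$, $v=1$ and $g=R(b_0a)$, and identify $G$ with $R(G)$. The arc $x\to b_iax$ has $G$-color $i$. Put $f=f_{A,G}$. This law has degree at most $2$ by Lemma~\ref{quadratic}.

The group $A_1$ is regular on the $s$-walks ending at $1$. So $\alpha\in A_1$ is specified by the $G$-word $(\eta_{1-s},\ldots,\eta_0)$ of $(v_{-s},\ldots,v_0)^\alpha$, and every word occurs. Extend $(v_{-s},\ldots,v_0)$ by arcs of colors $\xi_1,\ldots,\xi_k$. The resulting walk ends at $[\xi_1\ldots\xi_k]$. Since $\alpha$ preserves $A$-colors, the $G$-word of the image walk satisfies the stated recurrence. This proves the description of $A_1$.

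If $A_1$ is abelian, then (1) holds by Lemmas~\ref{linear} and \ref{abelian}. Suppose that $A_1$ is nonabelian. Choose $B\geq G$ maximal subject to $B_1$ being abelian, and choose $Y\leq A$ containing $B$ as a maximal subgroup. Then $Y_1$ is nonabelian. Put
\[f_1=f_{A,Y},\qquad q=f_{Y,B},\qquad f_2=f_{B,G}.\]
By (\ref{chain}), $f=f_1\circ q\circ f_2$. By Lemma~\ref{linear}, $f_2$ is linear but $f_{Y,G}=q\circ f_2$ is not. So $q$ is not linear, and Lemma~\ref{maximal} applies to $B<Y$.

Suppose that $f_1$ is not linear, and write $|A:Y|=2^e$. In the notation of Section~2 for $A$, the group $W[1,e]$ is nonabelian, so $e>d$. By Lemma~\ref{nonabelian}(2), $W[1,e]$ contains the derived subgroup of $A_{v_s}$. It is regular on $[A:Y]$, so it meets $Y$ trivially. Thus $Y_{v_s}$ is abelian, a contradiction. Hence $f_1$ is linear. Lemma~\ref{linear} now gives the two affine actions.

It remains to find $T_0^r$ in a quotient of $G$. Use bars for images in the action on $[Y:B]$. The point stabilizer $U=T_0^r$ of the socle is normal in $\overline B$. There is a subgroup $N\leq G$, normal in $B$, with $B/N$ solvable: take $N=G$ if $B=G$, and otherwise take $N=G\cap M(B)$ and use Lemmas~\ref{top} and \ref{linear}. Every solvable quotient of $U$ has odd order. Hence $|U\overline G:\overline G|$ is odd. This index also divides the $2$-power $|B:G|$, so $U\leq\overline G$. The additional assertions in (ii) are those of Lemma~\ref{maximal}.\qed

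\f{\bf Proof of Theorem~\ref{main-code}}\ For $m\geq3$ we have $F_{21}\leq\Alt(7)\leq\Alt(2^m-1)$. So case (2) of Theorem~\ref{main-general} cannot occur. Thus $A_1$ is abelian, and Lemma~\ref{abelian} applies.\qed

\f{\bf Remark 1}\ We illustrate the use of relations by recovering \cite[Theorem~1.1]{ZZ}. Let $G$ be dihedral of order at least $6$, and let $\e\in C_a$ be nonconstant. By connectedness there is a vertex $x$ with $\e(x)=0$ and $\e(ax)=1$. If $S$ contains a rotation, then $(b_ia)^2=1$ for some $i$. Switching this relation from $x$ gives $b_iab_{i+1}a=1$, so $b_0=b_1$, which is absurd. Hence $S$ consists of reflections, and $(b_1b_0a)^2=1$. Switching from $x$ gives $b_1b_0ab_0b_1a=1$, that is, $(b_1b_0)^2=1$. So $b_1b_0$ is the central involution, and $\G$ is a cross ladder graph.\medskip

\f{\bf Remark 2}\ In Theorem~\ref{main-code} the quotient of $R(G)$ by its core is dihedral. This is special to valency three. Let $G=T\times\lg\zeta\rg$, where $\zeta$ has order $2$ and $T$ is a nonabelian simple group generated by three involutions $a,b,c$; for instance, let $T=\Alt(5)$. The map that multiplies the elements of $\lg b,c,\zeta\rg$ by $\zeta$ and fixes all other elements is an automorphism of $\Cay(G,\{a,a\zeta,b,c\})$. It does not permute the two cosets of $T$. So the core of $R(G)$ has order at most $2$.

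\section{Trivalent vertex-transitive non-Cayley graphs}

We now prove Theorem~\ref{main-cayley}. Keep Assumption~I. By Lemma~\ref{top}, $M/M'$ is an elementary abelian $2$-group generated by the images of the $\tau_i$. Letting $z$ act as $g$, we obtain
\[M/M'\cong\F_2[z]/(\Delta_0),\qquad \tau_i\mapsto z^i,\]
for some polynomial $\Delta_0$ with $\Delta_0(0)=1$. For a given vertex $v$, the coset $gM$ does not depend on the choice of $g$, and changing $v$ replaces it by a conjugate.

The involution $\rho$ acts by $p(z)\mapsto zp(z^{-1})$. Hence $\Delta_0$ is self-reciprocal, and the normal subgroups of $X$ between $M'$ and $M$ correspond to the self-reciprocal divisors $\varphi$ of $\Delta_0$. Write $P_\varphi$ for the subgroup corresponding to $\varphi$, so that $M/P_\varphi\cong\F_2[z]/(\varphi)$. Call $B\leq X$ a {\em $\varphi$-complement} if $B\cap M=P_\varphi$ and $BM=X$. Such a subgroup has index $2^{\deg\varphi}$.

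\begin{lem}\label{poly}
There is a self-reciprocal divisor $\Delta$ of $\Delta_0$ such that, for each self-reciprocal divisor $\varphi$ of $\Delta_0$, a $\varphi$-complement exists if and only if $\varphi$ divides $\Delta$. Moreover, $\Delta_0/\Delta$ is a power of $z+1$.
\end{lem}

\demo All polynomials in this proof are self-reciprocal divisors of $\Delta_0$. If $B$ is a $\varphi$-complement and $\psi$ divides $\varphi$, then $BP_\psi$ is a $\psi$-complement. If $\varphi$ and $\psi$ are coprime, the intersection of a $\varphi$-complement with a $\psi$-complement meets $M$ in $P_{\varphi\psi}$ and has index at most $2^{\deg\varphi\psi}$. It is therefore a $\varphi\psi$-complement.

Suppose that $\varphi(1)\neq0$. Work in $\overline X=X/P_\varphi$, and put $V=M/P_\varphi$. The map $g-1$ is invertible on $V$, so each of $\overline gV$ and $\overline g^{\,-1}V$ is a single $V$-conjugacy class. By Lemma~\ref{top}, $\overline X$ permutes these cosets. Hence $\overline X=VN_{\overline X}(\lg\overline g\rg)$. If $w\in V$ normalizes $\lg\overline g\rg$, then $[w,\overline g]\in V\cap\lg\overline g\rg\leq C_V(g)=1$, and so $w=1$. Thus a $\varphi$-complement exists.

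Write $\Delta_0=(z+1)^k\psi$ with $\psi(1)\neq0$. Let $\nu\leq k$ be largest such that a $(z+1)^\nu$-complement exists. Then $\Delta=(z+1)^\nu\psi$ has the required properties.\qed

When $X=A$, the subgroup $P_\Delta$ and the polynomial $\Delta$ are the subgroup $P$ and the polynomial of the introduction.\medskip

\f{\bf Proof of Theorem~\ref{main-cayley}}\ Take $X=A$. We show that the vertex-transitive subgroups of $A$ are exactly the $\varphi$-complements with $\deg\varphi\leq s$. The theorem then follows from Lemma~\ref{poly}, since a graph is a Cayley graph if and only if it has a regular group of automorphisms.

Let $B$ be a $\varphi$-complement with $\deg\varphi\leq s$. Then $A_v=W[1-s,0]$ maps onto $M/P_\varphi$. So $A=MB=A_vB$, and $B$ is vertex-transitive.

Conversely, let $B<A$ be vertex-transitive, and choose $g\in B$. By Lemma~\ref{linear} it suffices to show that $f_{A,B}$ is linear. The same lemma gives this at once if $A_v$ is abelian. So assume the hypothesis on composition factors, and suppose that $f_{A,B}$ is not linear.

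Take an unrefinable chain of subgroups from $B$ to $A$. By (\ref{chain}), some step $Z<Y$ in the chain has a nonlinear law. Choose the highest such step. Then $f_{A,Y}$ is linear, and so
\[M(Y)\unlhd Y\cap M\unlhd A.\]
By Lemma~\ref{maximal}, $M(Y)$ has a composition factor $\PSL(2,7)$ or $\Alt(2^m)$ with $m\geq3$. Hence so does $A$, a contradiction.\qed

\f{\bf Remark 3}\ Let $n\geq5$ and $1\leq k<n$. The split Praeger--Xu graph with these parameters has order $2^{k+1}n$, and its automorphism group is $\mz_2^n\rtimes D$, where $D$ is dihedral of order $2n$ (see \cite{PSV,PX}). Here $M=\mz_2^n$, $s=n-k$ and $\Delta=z^n+1$. So the graph is a Cayley graph if and only if $z^n+1$ has a self-reciprocal divisor of degree $k$. For $k=2$ this is the multi-cross ladder graph, and the possible divisors are $z^2+1$ and $z^2+z+1$. The condition becomes $2\mid n$ or $3\mid n$, in agreement with \cite[Theorem~1.2]{ZZ}.

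\section{Trivalent bi-Cayley graphs}\label{sec-bi}

In this section we prove Theorem~\ref{main-bi}. Assumption~I is used with $X=A$. In the next two lemmas, $G\leq A$ is solvable, does not involve $F_{21}$, and is semiregular with two orbits. Thus $|A:G|=2^{s+1}$.

\begin{lem}\label{solvable}
$A$ is solvable and $A_v$ is elementary abelian.
\end{lem}

\demo Suppose that $A$ is not solvable. Then there are subgroups $G\leq B<Y\leq A$ such that $B$ is solvable and maximal in $Y$, while $Y$ is not solvable. The primitive group induced on $[Y:B]$ is not solvable, but its point stabilizer is. So it is not affine. By Proposition~\ref{primitive}, it has degree $2^{mr}$ and socle $\PSL(2,p)^r$, where $p=2^m-1\geq7$ is prime.

Since $B$ has at most two vertex orbits, $Y_v$ has at most two orbits on $[Y:B]$. So the group it induces has order at least $2^{mr-1}$. By Proposition~\ref{class2}, this group has exponent at most $4$. A $2$-subgroup of $\PGL(2,p)$ of exponent at most $4$ has order at most $8$, and a $2$-subgroup of $\Sym(r)$ has order at most $2^{r-1}$. Hence $mr-1\leq4r-1$, which forces $p=7$.

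Thus $B$ involves $F_{21}$. As $B$ is solvable, every Hall $2'$-subgroup of $B$ involves $F_{21}$. But $G$ has $2$-power index in $B$, so it contains such a subgroup, a contradiction. Therefore $A$ is solvable. By Lemma~\ref{nonabelian}(3), $A_v$ is abelian, and it is generated by involutions.\qed

There are equally many arcs in the two directions between the orbits of $G$. So the number of out-neighbors that a vertex has in the other orbit is the same for all vertices. Denote this number by $\kappa$.

\begin{lem}\label{twocases}
If $\kappa=1$, then $G$ is a $\varphi$-complement with $\deg\varphi=s+1$. If $\kappa\neq1$, then the orbits of $G$ are blocks of $A$. In both cases $M'\leq G$.
\end{lem}

\demo {\bf Case 1}\ $\kappa=1$.

Here $G$ has depth $-1$. Let $Y\leq A$ contain $G$ as a maximal subgroup. If $Y$ preserved the two orbits of $G$, each $Y_u$ would fix both out-neighbors of $u$. By Lemma~\ref{walks}(1) we would have $Y_u=1$ and $Y=G$. So $Y$ is vertex-transitive.

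If $Y_v=1$, then $f_{Y,G}$ has span $1$ and is linear. Otherwise $Y$ induces a solvable, and hence affine, primitive group on $[Y:G]$, and $f_{Y,G}$ is linear by Lemma~\ref{notaffine}. Also $f_{A,Y}$ is linear by Lemma~\ref{linear}, because $A_v$ is abelian. By (\ref{chain}), $f_{A,G}$ is linear. Lemma~\ref{linear} now shows that $G$ is a $\varphi$-complement with $\deg\varphi=s+1$.\medskip

\f{\bf Case 2}\ $\kappa=0$ or $2$.

The $G$-orbit containing the end of a directed walk from $u$ depends only on the length of the walk. So $A_u$ keeps every vertex reachable from $u$ in its own $G$-orbit. The map $w\mapsto w'$ commutes with $A$, and therefore permutes the two $G$-orbits. By Lemma~\ref{walks}(1), $A_u$ preserves both orbits. Thus $GM$ has the same two orbits as $G$, and it has index $2$ in $A$. These orbits are therefore blocks.

Each orbit of $M$ on $[A:G]$ has size $|GM:G|=2^s$. Every vertex stabilizer is semiregular on $[A:G]$, and so it is regular on each of these orbits. By Lemma~\ref{tworegular}, all the groups $W[i+1,i+s]$ induce the same abelian group on each orbit. Hence $M'$ acts trivially on $[A:G]$.\qed

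\f{\bf Proof of Theorem~\ref{main-bi}}\ The group $M/M'$ is an elementary abelian $2$-group and $A/M$ is dihedral. So (1) and (2) follow from Lemmas~\ref{poly}, \ref{solvable} and \ref{twocases}.

For the converse, let $\varphi$ be a self-reciprocal divisor of $\Delta$ of degree $s+1$, and let $B$ be a $\varphi$-complement. The images of $\tau_{1-s},\ldots,\tau_0$ in $M/P_\varphi$ are linearly independent, so $A_v\cap P_\varphi=1$. Since $P_\varphi=B\cap M$ is normal in $A$, the group $B$ meets every vertex stabilizer trivially. Its index is $2^{s+1}$, so it is semiregular with two orbits. If these orbits were blocks, $M$ would preserve them, and $A=BM$ would be intransitive. This completes the proof.\qed

\begin{thebibliography}{99}\small

\bibitem{BGS} M. Barbieri, V. Grazian, P. Spiga, On the Cayleyness of Praeger--Xu graphs, arXiv:2202.05136.

\bibitem{BSS} M. Barbieri, L. Sabatini, P. Spiga, The base size of vertex-transitive cubic graphs, arXiv:2605.18293.

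\bibitem{CXZ} J. Chen, B. Xia, J.-X. Zhou, An infinite family of cubic nonnormal Cayley graphs on nonabelian simple groups, Discrete Math. 341 (2018) 1282--1293.

\bibitem{DM} J.D. Dixon, B. Mortimer, Permutation Groups, Springer, New York, 1996.

\bibitem{Dj} D.\v Z. Djokovi\'c, A class of finite group-amalgams, Proc. Amer. Math. Soc. 80 (1980) 22--26.

\bibitem{FLWX} X.G. Fang, C.H. Li, J. Wang, M.Y. Xu, On cubic Cayley graphs of finite simple groups, Discrete Math. 244 (2002) 67--75.

\bibitem{Gl} G. Glauberman, Isomorphic subgroups of finite $p$-groups. I, Canad. J. Math. 23 (1971) 983--1022.

\bibitem{Godsil} C.D. Godsil, The automorphism groups of some cubic Cayley graphs, European J. Combin. 4 (1983) 25--32.

\bibitem{GD} D.H. Green, K.R. Dimond, Nonlinear product-feedback shift registers, Proc. IEE 117 (1970) 681--686.

\bibitem{Gu} R.M. Guralnick, Subgroups of prime power index in a simple group, J. Algebra 81 (1983) 304--311.

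\bibitem{JPW} R. Jajcay, P. Poto\v cnik, S. Wilson, On the Cayleyness of Praeger--Xu graphs, J. Combin. Theory Ser. B 152 (2022) 55--79.

\bibitem{LLZ} C.H. Li, Z.P. Lu, H. Zhang, Tetravalent edge-transitive Cayley graphs with odd number of vertices, J. Combin. Theory Ser. B 96 (2006) 164--181.

\bibitem{LL} J.J. Li, Z.P. Lu, Cubic $s$-arc transitive Cayley graphs, Discrete Math. 309 (2009) 6014--6025.

\bibitem{MN} D. Maru\v si\v c, R. Nedela, On the point stabilizers of transitive permutation groups with non-self-paired suborbits of length $2$, J. Group Theory 4 (2001) 19--43.

\bibitem{PSV} P. Poto\v cnik, P. Spiga, G. Verret, Cubic vertex-transitive graphs on up to $1280$ vertices, J. Symbolic Comput. 50 (2013) 465--477.

\bibitem{PX} C.E. Praeger, M.Y. Xu, A characterization of a class of symmetric graphs of twice prime valency, European J. Combin. 10 (1989) 91--102.

\bibitem{Tutte} W.T. Tutte, A family of cubical graphs, Proc. Cambridge Philos. Soc. 43 (1947) 459--474.

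\bibitem{Xu} M.Y. Xu, Automorphism groups and isomorphisms of Cayley digraphs, Discrete Math. 182 (1998) 309--319.

\bibitem{ZZ} M.-M. Zhang, J.-X. Zhou, Trivalent dihedrants and bi-dihedrants, arXiv:1906.09367.

\bibitem{ZF} J.-X. Zhou, Y.-Q. Feng, Cubic vertex-transitive non-Cayley graphs of order $8p$, Electron. J. Combin. 19 (2012) \#P53.

\end{thebibliography}

\end{document}
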